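\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Sp}{\mathrm{Spin}(7)}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title[Fr\"olicher-Nijenhuis cohomology via coexact forms]
{Fr\"olicher-Nijenhuis cohomology of $G_2$- and $\Sp$-manifolds via coexact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kawai, L\^e and Schwachh\"ofer on the
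Fr\"olicher-Nijenhuis cohomology of closed $G_2$- and $\Sp$-manifolds, treating both
geometries together. We show that on coexact forms the differential $D$ defined by the
parallel $4$-form satisfies $D^*D=c\,\Delta$ in degrees $0$ and $1$, and is surjective from
degree $2$ on. This reduces the analysis to the classical Hodge theorem. The statements on
tangent-valued forms follow from an elementary pointwise argument.
\end{abstract}

\maketitle

\section{Introduction}

Berger's list of Riemannian holonomy groups \cite{Ber} has two exceptional entries, $G_2$ in
dimension $7$ and $\Sp$ in dimension $8$; see \cite{Bry87}, \cite{Joy} for the corresponding
geometries. A manifold of either kind carries a parallel $4$-form $\Psi$. Raising one index
turns it into a tangent-valued $3$-form $\hat\Psi$, whose Fr\"olicher-Nijenhuis bracket with
itself is zero. From this, Kawai, L\^e and Schwachh\"ofer \cite{KLS} obtained two
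differentials of degree $3$,
\[
D:=\Ll_{\hat\Psi}\ \text{ on }\Om^*(M),\qquad
\ad_\Psi:=[\hat\Psi,\cdot\,]^{FN}\ \text{ on }\Om^*(M,TM),
\]
which are analogues of the operators $d^c$ and $\bar\p$ of K\"ahler geometry. Their
cohomologies are denoted by $H^i_\Psi(M)$ and $H^i_\Psi(M,TM)$. Write $\Hh^i$ for the space
of harmonic $i$-forms, $D^*$ for the formal adjoint of $D$, and
\[
\Hh^i_\Psi:=\{\alpha\in\Om^i(M)\mid D\alpha=0,\ D^*\alpha=0\}.
\]
The purpose of this note is to give a simpler proof of the two main theorems of \cite{KLS}.

\begin{theorem}[{\cite[Theorem 1.1]{KLS}}]\label{thm:G2}
Let $(M,\varphi)$ be a closed $G_2$-manifold, and put $\Psi=*\varphi$.
\begin{enumerate}
\item Each class in $H^i_\Psi(M)$ has exactly one representative in $\Hh^i_\Psi$. Under the
resulting identification,
\[
H^i_\Psi(M)=\Hh^i\oplus\big(H^i_\Psi(M)\cap d\Om^{i-1}(M)\big)
\oplus\big(H^i_\Psi(M)\cap d^*\Om^{i+1}(M)\big).
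\]
\item The operator $*$ maps $H^i_\Psi(M)$ isomorphically onto $H^{7-i}_\Psi(M)$.
\item The space $H^i_\Psi(M)$ has infinite dimension if $2\le i\le5$, and equals $\Hh^i$
otherwise.
\item The space $H^0_\Psi(M,TM)$ has dimension $b^1(M)$. It vanishes if the holonomy group
is all of $G_2$.
\item The torsion free infinitesimal deformations of $\varphi$, modulo those coming from
diffeomorphisms, embed into $H^3_\Psi(M,TM)$, and $\dim H^3_\Psi(M,TM)\ge b^3(M)>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{KLS}}]\label{thm:Sp}
Let $(M,\Phi)$ be a closed $\Sp$-manifold, and put $\Psi=\Phi$.
\begin{enumerate}
\item The identification and the decomposition of Theorem \ref{thm:G2}(1) hold.
\item The operator $*$ maps $H^i_\Psi(M)$ isomorphically onto $H^{8-i}_\Psi(M)$.
\item The space $H^i_\Psi(M)$ has infinite dimension if $3\le i\le5$, and equals $\Hh^i$
otherwise.
\item The space $H^0_\Psi(M,TM)$ has dimension $b^1(M)$. It vanishes if the holonomy group
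is all of $\Sp$.
\item The torsion free infinitesimal deformations of $\Phi$, modulo those coming from
diffeomorphisms, embed into $H^3_\Psi(M,TM)$, and
\[
\dim H^3_\Psi(M,TM)\ge b^4_1(M)+b^4_7(M)+b^4_{35}(M)>0,
\]
where $b^4_l(M)$ is the dimension of the space of harmonic sections of the irreducible
subbundle $\Lambda^4_l\subset\Lambda^4T^*M$ of rank $l$.
\end{enumerate}
\end{theorem}

We also recover the explicit descriptions of $H^*_\Psi(M)$ given in
\cite[Theorems 3.5 and 4.2]{KLS}; these are Theorems \ref{thm:explG2} and \ref{thm:explSp}
below.

The only earlier proof known to us is the original one, which is also outlined in
\cite{KLSsurvey}. For parts (1)--(3) it computes principal symbols for each group, applies the
theory of overdetermined elliptic operators and Bochner's theorem, and determines the
cohomology degree by degree. Infinite dimensionality in the $\Sp$ case requires a further
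elliptic operator and a count of jets. Parts (4) and (5) rely on Dynkin's work on maximal
subgroups, on the formula of \cite{KLSbracket} expressing the bracket through the torsion, and
on Joyce's theorems on the moduli spaces.

We use none of these tools. Our point of departure is that $D\alpha=-d^*(\Psi\wedge\alpha)$
for coclosed $\alpha$, so that
\[
\|D\alpha\|^2=(\Psi\wedge\Delta\alpha,\Psi\wedge\alpha)-\|\Psi\wedge d\alpha\|^2 .
\]
In degrees $0$ and $1$ the right hand side is a positive multiple of $\|d\alpha\|^2$. The
operator $*d$ transports this information to the dual degrees. A single map is then left over,
on coexact $2$-forms in dimension $8$, and for it we write down preimages. Parts (4) and (5)
rest on a direct proof that a variation of the structure is determined by the variation of
$\hat\Psi$.

Several ingredients are taken from earlier work. The operator $D$ and its commutation rules
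go back to Verbitsky \cite{Ver}. The spaces $\Hh^i_\Psi$, their splitting into harmonic, exact
and coexact parts, and the outline of Section \ref{sec:deform} follow \cite{KLS}. Lemma
\ref{lem:stokes} is the use of Stokes' theorem familiar from the energy identity for
instantons. Tables of first and second order identities for all components of $d$, which we
shall not need, are found in \cite{Bry06}, \cite{CKT} for $G_2$ and in \cite{DS} for $\Sp$.
They have been applied to the derivation defined by the $3$-form $\varphi$ \cite{CKT} and to
analogues of the $\p\bar\p$-lemma \cite{PR}, \cite{DS}.

Section \ref{sec:pre} collects general facts on parallel $4$-forms. Parts (1)--(3) of both
theorems are proved in Section \ref{sec:main}, and parts (4) and (5) in Section
\ref{sec:deform}. Section \ref{sec:expl} contains the explicit descriptions and is not used
elsewhere. The linear algebra of the two groups is recalled in the appendix.

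\section{Preliminaries}\label{sec:pre}

Throughout, $(M,g)$ is a closed, connected, oriented Riemannian $n$-manifold with Levi-Civita
connection $\nabla$, and $\Om^k=\Om^k(M)$. We write $\la\cdot,\cdot\ra$, $|\cdot|$ for the
pointwise and $(\cdot,\cdot)$, $\|\cdot\|$ for the $L^2$ inner product and norm. We let
$(e_i)$ be a local orthonormal frame and sum over repeated indices. A sign $\pm$ depends only
on $n$ and on the degrees involved.

\subsection{The Hodge-$*$ operator and the Hodge decomposition}
On $k$-forms we have $d=e^i\wedge\nabla_{e_i}$ and
\[
d^*=-\imath_{e_i}\nabla_{e_i}=(-1)^{n(k+1)+1}*d\,*,\qquad
\imath_v*\alpha=(-1)^k*(v^\flat\wedge\alpha).
\]
Put $B^k:=d\Om^{k-1}$ and $C^k:=d^*\Om^{k+1}$. By the Hodge theorem there is an orthogonal
decomposition $\Om^k=\Hh^k\oplus B^k\oplus C^k$, and the maps
\[
\Delta:C^k\to C^k,\qquad d:C^k\to B^{k+1},\qquad *d:C^k\to C^{n-1-k}
\]
are bijective. We shall also use a standard consequence of the Weitzenb\"ock formula, due to
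Chern \cite{Che}; see also \cite[\S3.5]{Joy}.

\begin{lemma}\label{lem:chern}
A parallel bundle map $\Lambda^kT^*M\to\Lambda^lT^*M$ commutes with $\Delta$. Hence it maps
$\Hh^k$ to $\Hh^l$, and $(\Hh^k)^\perp=\Delta\Om^k$ to $(\Hh^l)^\perp$.
\end{lemma}

\subsection{The Fr\"olicher-Nijenhuis bracket}
We refer to \cite{FN}, \cite[\S8]{KMS} for the following. A form $K\in\Om^k(M,TM)$ defines
derivations $\imath_K$ and $\Ll_K=\imath_Kd+(-1)^kd\,\imath_K$ of $\Om^*$, where
$\imath_{\rho\otimes X}\alpha=\rho\wedge\imath_X\alpha$. The bracket makes $\Om^*(M,TM)$ a
graded Lie algebra, $K\mapsto\Ll_K$ is a homomorphism, and $[X,K]^{FN}$ is the Lie derivative
$\Ll_XK$ if $X$ is a vector field. If $K=K^i\otimes\p_i$ has degree $3$, then in local
coordinates
\[
[K,K]^{FN}=2\big(K^j\wedge\Ll_{\p_j}K^i-dK^j\wedge\imath_{\p_j}K^i\big)\otimes\p_i .
\]
Evaluating this at the center of normal coordinates gives, for every metric $g$,
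\begin{equation}\label{eq:bracket}
\big|[K,K]^{FN}\big|\le c\,|K|\,|\nabla K|,
\end{equation}
where $c$ depends only on $n$.

\subsection{Riemannian manifolds with a parallel $4$-form}
Let $\Psi$ be a parallel $4$-form. Put $L\alpha:=\Psi\wedge\alpha$ and
$\hat\Psi:=(\imath_{e_i}\Psi)\otimes e_i$, so that
\begin{equation}\label{eq:hat}
\Psi(w,x,y,z)=g\big(w,\hat\Psi(x,y,z)\big).
\end{equation}
By (\ref{eq:bracket}) we have $[\hat\Psi,\hat\Psi]^{FN}=0$, so $D=\Ll_{\hat\Psi}$ and
$\ad_\Psi$ have square zero. The next two lemmas are known from \cite{Ver}, \cite{KLS}, and we
include their short proofs.

\begin{lemma}\label{lem:D}
We have $D=Ld^*-d^*L$ and $D^*=\pm*D\,*$. Both $D$ and $D^*$ anticommute with $d$ and $d^*$
and annihilate harmonic forms. In particular, they preserve exactness and coexactness, and
\begin{equation}\label{eq:swap}
D\circ *d=\pm*d\circ D^* .
\end{equation}
\end{lemma}

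\begin{proof}
The even derivation $\imath_{\hat\Psi}$ is parallel and sends $e^i$ to $\imath_{e_i}\Psi$.
Therefore
\[
D\alpha=\imath_{\hat\Psi}d\alpha-d\,\imath_{\hat\Psi}\alpha
=\imath_{e_i}\Psi\wedge\nabla_{e_i}\alpha=Ld^*\alpha-d^*L\alpha .
\]
The pointwise adjoint of $\alpha\mapsto\rho\wedge\alpha$ is
$\alpha\mapsto\pm*(\rho\wedge*\alpha)$, so integration by parts in the third expression gives
$D^*=\pm*D\,*$. The second expression shows that $D$ anticommutes with $d$, and the fourth
that it anticommutes with $d^*$. Taking adjoints gives the same for $D^*$. If $\alpha$ is
harmonic, then so are $L\alpha$ and $*\alpha$, whence $D\alpha=0$ and $D^*\alpha=0$.
\end{proof}

\begin{lemma}\label{lem:split}
Put $\Cc^k:=\Hh^k_\Psi\cap C^k$. Then
\[
\Hh^k_\Psi=\Hh^k\oplus d\Cc^{k-1}\oplus\Cc^k,\qquad
*\Hh^k_\Psi=\Hh^{n-k}_\Psi,\qquad *d\,\Cc^k=\Cc^{n-1-k}.
\]
\end{lemma}

\begin{proof}
The operators $D$ and $D^*$ respect the Hodge decomposition, vanish on $\Hh^k$, and
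anticommute with the bijection $d:C^{*}\to B^{*+1}$. This gives the first equality. The second
follows from $D^*=\pm*D\,*$, and the third from the first two, as $*B^{k+1}=C^{n-1-k}$.
\end{proof}

\section{The Fr\"olicher-Nijenhuis cohomology of $G_2$- and $\Sp$-manifolds}\label{sec:main}

From now on, $M$ is a closed $G_2$-manifold ($n=7$) or $\Sp$-manifold ($n=8$). We let
$\sigma\in\Om^{n-4}$ be the parallel form $\varphi$ or $\Phi$, respectively, so that
$\Psi=*\sigma$ and $\sigma=*\Psi$ in both cases. On $2$-forms we define the symmetric operator
\[
J\beta:=*(\sigma\wedge\beta).
\]
By Lemma \ref{lem:alg} in the appendix, we have the pointwise identities
\begin{equation}\label{eq:norms}
\begin{aligned}
|L\alpha|^2&=a_k|\alpha|^2&&\text{for $\alpha\in\Om^k$, $k=0,1$},\\
|L\beta|^2&=a_2|\beta|^2+b\,\la J\beta,\beta\ra&&\text{for $\beta\in\Om^2$},
\end{aligned}
\end{equation}
and a quadratic relation which shows that $J$ is invertible:
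\[
\begin{array}{c|cccc|c}
 & a_0&a_1&a_2&b&\\ \hline
G_2&7&3&1&1&J^2=J+2\\
\Sp&14&7&3&2&J^2=2J+3
\end{array}
\]

\begin{lemma}\label{lem:stokes}
If $\beta$ is an exact $2$-form, then $J\beta$ is coexact and $\|L\beta\|^2=a_2\|\beta\|^2$.
\end{lemma}

\begin{proof}
As $\sigma\wedge\beta$ is exact, $J\beta$ is coexact. Thus $(J\beta,\beta)=0$, and it remains
to integrate (\ref{eq:norms}).
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:key}\
\begin{enumerate}
\item For $k=0,1$ we have $D^*D=(a_k-a_{k+1})\Delta$ on $C^k$. In particular,
$D^*D:C^k\to C^k$ is bijective.
\item For $l\ge5$ the map $D:C^{l-3}\to C^l$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\alpha\in C^k$. Then $D\alpha=-d^*L\alpha$, and $L$ commutes with $\Delta$ and $d$.
By (\ref{eq:norms}) and Lemma \ref{lem:stokes},
\begin{align*}
\|D\alpha\|^2&=(\Delta L\alpha,L\alpha)-\|dL\alpha\|^2
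=(L\Delta\alpha,L\alpha)-\|Ld\alpha\|^2\\
&=a_k(\Delta\alpha,\alpha)-a_{k+1}\|d\alpha\|^2=(a_k-a_{k+1})(\Delta\alpha,\alpha).
\end{align*}
Since $D^*D$ and $\Delta$ are symmetric and preserve $C^k$, the claim follows by polarization.

(2) Note that $C^n=0$. If $l=n-1-k$ with $k\in\{0,1\}$, then $D^*C^{k+3}=C^k$ by (1), and
(\ref{eq:swap}) gives
\[
DC^{l-3}=D(*d\,C^{k+3})=*d\,(D^*C^{k+3})=*d\,C^k=C^l .
\]
Only the case $n=8$, $l=5$ remains. Here $D\alpha=-d^*L\alpha=*dJ\alpha$ for $\alpha\in C^2$.
Write a given element of $C^5$ as $*d\gamma$ with $\gamma\in C^2$, let $2\beta\in B^2$ be the
exact part of $J\gamma$, and put
\[
\alpha:=J^{-1}(\gamma+\beta)=\tfrac13\big((J\gamma-2\beta)+J\beta-2\gamma\big).
\]
The form $J\gamma$ has no harmonic part by Lemma \ref{lem:chern}, so $J\gamma-2\beta$ is
coexact. So are $\gamma$ and, by Lemma \ref{lem:stokes}, $J\beta$. Hence $\alpha\in C^2$, and
$D\alpha=*d(\gamma+\beta)=*d\gamma$.
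\end{proof}

\begin{theorem}\label{thm:regular}
For every $l$ there is an orthogonal decomposition
\begin{equation}\label{eq:regular}
\Om^l=D\Om^{l-3}\oplus(\ker D^*\cap\Om^l),
\end{equation}
and the natural map $\Hh^l_\Psi\to H^l_\Psi(M)$ is bijective. Moreover, $\Cc^l=0$ unless
$n-5\le l\le4$.
\end{theorem}

\begin{proof}
The two summands are clearly orthogonal. Let $\alpha\in C^l$. If $l\le2$, then $D^*\alpha=0$
for degree reasons. If $l\ge5$, then $\alpha\in\im D$ by Proposition \ref{prop:key}(2). If
$l=3,4$, Proposition \ref{prop:key}(1) provides $\beta\in C^{l-3}$ with $D^*D\beta=D^*\alpha$,
and then $\alpha-D\beta\in\ker D^*$. So $\im D+\ker D^*$ contains all coexact forms. It is
preserved by $d$ and contains the harmonic forms, which proves (\ref{eq:regular}). As $D^2=0$,
it follows that $\ker D\cap\Om^l=D\Om^{l-3}\oplus\Hh^l_\Psi$.

For $l\ge5$ we have $\Cc^l\subset\im D\cap\ker D^*=0$. By Lemma \ref{lem:split}, also
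$\Cc^l=*d\,\Cc^{n-1-l}=0$ for $l\le n-6$.
\end{proof}

It remains to produce many elements of $\Cc^{n-5}$.

\begin{lemma}\label{lem:C3}
$\Cc^3=\{\alpha\in C^3\mid\alpha\wedge\Psi=0,\ d(\alpha\wedge\sigma)=0\}$.
\end{lemma}

\begin{proof}
Let $\alpha\in C^3$. Then $D\alpha=-d^*(\alpha\wedge\Psi)$. Since $L*\alpha=0$ for degree
reasons, we also have
\[
D*\alpha=\Psi\wedge d^**\alpha=\pm\Psi\wedge*d\alpha=\pm\,d(\alpha\wedge\sigma).
\]
This gives one inclusion. If $\alpha\in\Cc^3$, then $\alpha\wedge\Psi$ is coclosed. It is also
closed, by degree if $n=7$ and because $\Psi=\sigma$ if $n=8$. By Lemma \ref{lem:chern} it is
orthogonal to $\Hh^7$, so it vanishes.
\end{proof}

\begin{proposition}\label{prop:infinite}
The space $\Cc^{n-5}$ has infinite dimension.
\end{proposition}

\begin{proof}
We first find a nonzero subbundle $F\subset\Lambda^{n-4}T^*M$ with
$d^*\Gamma(F)\subset\Cc^{n-5}$.

For $n=7$ take $F=\R\varphi$, as in \cite{KLS}. If
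$\alpha=d^*(f\varphi)=-\imath_{\nabla f}\varphi$, then $L\alpha=-3*df$ by (\ref{eq:G2id}).
This form is coclosed, so $D\alpha=0$, while $D^*\alpha=0$ for degree reasons.

For $n=8$ let $F$ be the orthogonal complement of the span of the forms
$e^i\wedge\imath_{e_j}\Phi$. This is a parallel subbundle of rank at least $70-64>0$. (It is
$\Lambda^4_{27}$, and the next step can also be read off from the tables of \cite{DS}.) For
$\gamma\in\Gamma(F)$ and $\alpha=d^*\gamma$ we have
\[
\la\alpha,\imath_{e_j}\Phi\ra=-\la\nabla_{e_i}\gamma,e^i\wedge\imath_{e_j}\Phi\ra=0
\qquad\text{for all }j .
\]
As $\imath_{e_j}\Phi=*(e^j\wedge\Phi)$, this says that $\alpha\wedge\Phi=0$. Thus
$\alpha\in\Cc^3$ by Lemma \ref{lem:C3}.

Now let $p$ be a point of an open set $U$. Choose $\gamma\in\Gamma(F)$ supported in $U$ with
$\gamma_p\ne0$, and a function $f$ with $f(p)=0$ and $(\imath_{\nabla f}\gamma)_p\neq0$. Then
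$d^*(f\gamma)$ is supported in $U$ and nonzero at $p$. Infinitely many disjoint open sets thus
yield infinitely many linearly independent elements of $\Cc^{n-5}$.
\end{proof}

\begin{proof}[Proof of parts (1)--(3) of Theorems \ref{thm:G2} and \ref{thm:Sp}]
Theorem \ref{thm:regular} identifies $H^i_\Psi(M)$ with $\Hh^i_\Psi$, so (1) and (2) follow
from Lemma \ref{lem:split}. For $i\le n-6$ and for $i\ge6$ we have $\Cc^{i-1}=0$ and
$\Cc^i=0$, so $\Hh^i_\Psi=\Hh^i$. By Proposition \ref{prop:infinite}, the spaces
$\Hh^{n-5}_\Psi\supset\Cc^{n-5}$ and $\Hh^{n-4}_\Psi\supset d\Cc^{n-5}$ have infinite
dimension, and so do their duals $\Hh^5_\Psi$ and $\Hh^4_\Psi$. This covers all degrees.
\end{proof}

\section{Explicit description of the cohomology}\label{sec:expl}

Let $\Om^k_l$ be the space of sections of the irreducible subbundle
$\Lambda^k_l\subset\Lambda^kT^*M$ of rank $l$. As in \cite{KLS}, we write
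$\Om^{k;d}_l:=\Om^k_l\cap B^k$ and $\Om^{k;d^*}_l:=\Om^k_l\cap C^k$, so that
$*\Om^{k;d}_l=\Om^{n-k;d^*}_l$. Lemma \ref{lem:chern} is used without further comment in this
section.

\subsection{$G_2$-manifolds}
For $\theta\in C^1$ put $\alpha_\theta:=*dd^*(\theta\wedge\varphi)\in C^3$, and let $V$ be the
space of these forms. It is the space $V^{d^*}_3(M)$ of \cite[Definition 3.1]{KLS}, because
$dd^*(\theta\wedge\varphi)=(d^*\beta)\wedge\varphi-d^*(\beta\wedge\varphi)$ for
$\beta=d\theta$.

\begin{theorem}\label{thm:explG2}
On a closed $G_2$-manifold there are orthogonal decompositions
\begin{align*}
\Hh^2_\Psi&=\Hh^2\oplus\Om^{2;d^*}_7\oplus\Om^{2;d^*}_{14},\\
\Hh^3_\Psi&=\Hh^3\oplus dd^*\Om^3_1\oplus\Om^{3;d}_{27}\oplus\Om^{3;d^*}_{27}\oplus V,\\
\Hh^4_\Psi&=\Hh^4\oplus d^*d\Om^4_1\oplus\Om^{4;d^*}_{27}\oplus\Om^{4;d}_{27}\oplus *V,\\
\Hh^5_\Psi&=\Hh^5\oplus\Om^{5;d}_7\oplus\Om^{5;d}_{14}.
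\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split} and Theorem \ref{thm:regular} it suffices to determine $\Cc^2$,
$d\Cc^2$ and $\Cc^3$.

Let $\alpha\in C^2$, and write its component in $\Om^2_7$ as
$\alpha_7=\imath_{\theta^\#}\varphi=*(\theta\wedge\Psi)$ with $\theta\in\Om^1$. Then
$L\alpha=3*\theta$ and $J\alpha=3\alpha_7-\alpha$. Therefore
\[
D\alpha=\pm3*d\theta,\qquad d^*\alpha_7=*Ld\theta,\qquad
d\alpha\wedge\varphi=d*J\alpha=3\,Ld\theta .
\]
Since $\|Ld\theta\|=\|d\theta\|$ by Lemma \ref{lem:stokes}, we obtain
\begin{equation}\label{eq:equiv}
\alpha\in\Cc^2\iff d\theta=0\iff\alpha_7\in C^2\iff d\alpha\wedge\varphi=0 .
\end{equation}
Hence $\Cc^2=\Om^{2;d^*}_7\oplus\Om^{2;d^*}_{14}$.

If the conditions (\ref{eq:equiv}) hold, then $\theta$ is closed and orthogonal to $\Hh^1$. So
$\theta=df$ and $\alpha_7=-d^*(f\varphi)$, which shows $\Om^{2;d^*}_7=d^*\Om^3_1$. In this
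case $d\alpha\wedge\Psi=3\,d*df$ vanishes exactly when $\alpha_7=0$. Together with
(\ref{eq:equiv}), this shows that $d\alpha\in\Om^3_{27}$ if and only if
$\alpha\in\Om^{2;d^*}_{14}$. Thus $d\Cc^2=dd^*\Om^3_1\oplus\Om^{3;d}_{27}$. This sum is
orthogonal, as $(d\alpha,d\alpha')=(\Delta\alpha,\alpha')$ on $C^2$.

To find $\Cc^3$ we use a short form of the calculation in \cite[Lemma 3.2]{KLS}. Let
$\theta\in C^1$ and $\tau:=*(\theta\wedge\varphi)$. Then $d^*\tau=-Jd\theta$, so
\[
\alpha_\theta=d^*d\tau=*(\Delta\theta\wedge\varphi)+dJd\theta .
\]
Using (\ref{eq:G2id}), $LJ=2L$, $J^2=J+2$ and $d*Jd\theta=0$, we get
\begin{align*}
\alpha_\theta\wedge\Psi&=\Delta\theta\wedge\varphi\wedge\varphi+2\,dLd\theta=0,\\
\alpha_\theta\wedge\varphi&=-4*\Delta\theta+d*J^2d\theta=-2*\Delta\theta .
\end{align*}
So $V\subset\Cc^3$ by Lemma \ref{lem:C3}, which also gives $\Om^{3;d^*}_{27}\subset\Cc^3$.
Conversely, for $\alpha\in\Cc^3$ the form $\alpha\wedge\varphi$ is closed and orthogonal to
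$\Hh^6$. It therefore equals $-2*\Delta\theta$ for some $\theta\in C^1$, and then
$\alpha-\alpha_\theta\in\Om^{3;d^*}_{27}$. Finally, for $\alpha\in\Om^{3;d^*}_{27}$ we have
$(\alpha,\alpha_\theta)=(\Delta\alpha,\tau)=0$, because $\Delta\alpha\wedge\varphi=0$.
\end{proof}

\subsection{$\Sp$-manifolds}

\begin{theorem}\label{thm:explSp}
On a closed $\Sp$-manifold,
\begin{gather*}
\Hh^3_\Psi=\Hh^3\oplus\Om^{3;d^*}_{48},\qquad \Hh^5_\Psi=\Hh^5\oplus\Om^{5;d}_{48},\\
\Hh^4_\Psi=\Hh^4\oplus d\Om^{3;d^*}_{48}\oplus d^*\Om^{5;d}_{48}.
\end{gather*}
\end{theorem}

\begin{proof}
Lemma \ref{lem:C3} says that $\Cc^3=\Om^{3;d^*}_{48}$. Now apply Lemma \ref{lem:split}, with
$\Cc^2=0$, $\Cc^5=0$ and $\Cc^4=*d\,\Cc^3$.
\end{proof}

\section{Deformations of $G_2$- and $\Sp$-structures}\label{sec:deform}

Let $E\subset\Lambda^{n-4}T^*M$ be the bundle of tangent spaces to the orbits
$GL^+(T_pM)\cdot\sigma_p$. Then $E=\Lambda^3T^*M$ for $G_2$, and
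$E=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{35}$ for $\Sp$; see \cite{Bry87},
\cite[Chapter 10]{Joy}. A smooth family $\sigma_t$ of $G_2$- or $\Sp$-structures with
$\sigma_0=\sigma$, not necessarily torsion free, determines $g_t$, $\Psi_t=*_t\sigma_t$ and
$\hat\Psi_t$ pointwise and $GL^+$-equivariantly. We denote derivatives at $t=0$ by a dot. Then
$\dot\sigma$ is a section of $E$, and every section arises in this way, from a family
$\sigma_t=(e^{tA})^*\sigma$ with $A\in\Gamma(\operatorname{End}TM)$. By equivariance,
$\dot\Psi$ and $\kappa(\dot\sigma):=\frac{d}{dt}\big|_0\hat\Psi_t$ are the images of
$\dot\sigma$ under parallel bundle maps. Pulling back by the flow of a vector field $X$ gives
\begin{equation}\label{eq:lie}
\kappa(\Ll_X\sigma)=\Ll_X\hat\Psi=-\ad_\Psi X .
\end{equation}

\begin{lemma}\label{lem:inj}
The bundle map $\kappa:E\to\Lambda^3T^*M\otimes TM$ is injective.
\end{lemma}

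\begin{proof}
We work at one point. If $\kappa(\dot\sigma)=0$, differentiation of (\ref{eq:hat}) gives
\begin{equation}\label{eq:dot}
\dot\Psi(w,x,y,z)=\dot g\big(w,\hat\Psi(x,y,z)\big).
\end{equation}
Fix $x\ne0$. The vectors $\hat\Psi(x,y,z)$ span $x^\perp$. Indeed, $w$ is orthogonal to all of
them exactly when $\imath_x\imath_w\Psi=\pm J(w^\flat\wedge x^\flat)$ vanishes, that is, when
$w\in\R x$. Putting $w=x$ in (\ref{eq:dot}), we find $\dot g(x,x^\perp)=0$. So every nonzero
vector is an eigenvector of $\dot g$. Hence $\dot g=\lambda g$ for some $\lambda\in\R$, and
$\dot\Psi=\lambda\Psi$ by (\ref{eq:dot}). But $|\Psi_t|^2_{g_t}$ is constant, and its
derivative at $0$ is $(2\lambda-4\lambda)|\Psi|^2$. Thus $\lambda=0$, so $\dot g$ and
$\dot\Psi$ vanish, and with them the derivative of $\sigma_t=*_t\Psi_t$.
\end{proof}

\begin{proof}[Proof of part (4) of Theorems \ref{thm:G2} and \ref{thm:Sp}]
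By (\ref{eq:lie}) and Lemma \ref{lem:inj},
\[
H^0_\Psi(M,TM)=\{X\mid\Ll_X\sigma=0\}.
\]
For any vector field with $d^*X^\flat=0$ we have
\[
DX^\flat=-d^*(X^\flat\wedge\Psi)=\pm*d\,\imath_X\sigma=\pm*\Ll_X\sigma .
\]
If $X^\flat$ is harmonic, this gives $\Ll_X\sigma=0$. Conversely, if $\Ll_X\sigma=0$, then $X$
is a Killing field, so $d^*X^\flat=0$ and $DX^\flat=0$. By part (3), $X^\flat$ is harmonic.
Hence $H^0_\Psi(M,TM)\cong\Hh^1$. Finally, a Killing field with $dX^\flat=0$ is parallel, so
it vanishes when the holonomy group is $G_2$ or $\Sp$.
\end{proof}

\begin{definition}[{cf.\ \cite[Definition 5.3]{KLS}}]
The space $\Tt$ of \emph{torsion free infinitesimal deformations} consists of the derivatives
$\dot\sigma$ of families with $\nabla^{g_t}\sigma_t=O(t^2)$. Its subspace $\Tt_0$ of
\emph{trivial} deformations consists of the forms $\Ll_X\sigma$.
\end{definition}

For the last step we recall the linear algebra behind the classification of $G_2$- and
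$\Sp$-structures by Fern\'andez and Gray \cite{FG} and Fern\'andez \cite{Fer}. For any such
structure $\sigma'$, with metric $g'$, the components of $\nabla^{g'}\sigma'$ in an adapted
frame are universal linear combinations of those of $d\sigma'$ and $d*'\sigma'$. In
particular, for a universal constant $c$,
\begin{equation}\label{eq:FG}
|\nabla^{g'}\sigma'|\le c\,\big(|d\sigma'|+|d*'\sigma'|\big).
\end{equation}

\begin{proof}[Proof of part (5) of Theorems \ref{thm:G2} and \ref{thm:Sp}]
Let $\dot\sigma\in\Tt$. Then $\nabla^{g_t}\hat\Psi_t=O(t^2)$, because $*_t$ and $g_t$ are
parallel for $\nabla^{g_t}$. By (\ref{eq:bracket}), $[\hat\Psi_t,\hat\Psi_t]^{FN}=O(t^2)$, and
differentiation gives $\ad_\Psi\kappa(\dot\sigma)=0$. By (\ref{eq:lie}) and Lemma
\ref{lem:inj}, we have $\kappa(\dot\sigma)=\ad_\Psi X$ if and only if
$\dot\sigma=-\Ll_X\sigma$. So $\kappa$ induces an injection
\[
\Tt/\Tt_0\hookrightarrow H^3_\Psi(M,TM).
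\]
Now let $\dot\sigma$ be a harmonic section of $E$. Then $\dot\Psi$ is harmonic by Lemma
\ref{lem:chern}. Hence $d\sigma_t$ and $d\Psi_t$ are $O(t^2)$, and $\dot\sigma\in\Tt$ by
(\ref{eq:FG}). The elements $\Ll_X\sigma=d\,\imath_X\sigma$ of $\Tt_0$ are exact, so the
harmonic sections of $E$ inject into $\Tt/\Tt_0$. They form a space of dimension $b^3(M)$ for
$G_2$ and $b^4_1(M)+b^4_7(M)+b^4_{35}(M)$ for $\Sp$. This space is nonzero, as it contains
$\sigma$.
\end{proof}

\section{Appendix}\label{sec:app}

We use the conventions of \cite{KLS}. In an adapted oriented orthonormal frame, with indices
$1,\dots,7$ or $0,\dots,7$,
\begin{align*}
\varphi&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
*_7\varphi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247},\\
\Phi&=e^0\wedge\varphi+*_7\varphi .
\end{align*}
The following facts are standard; see \cite{Bry87}, \cite[\S2]{Bry06},
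\cite[Chapter 10]{Joy}. Both groups act transitively on the unit sphere.

For $G_2$, the operator $J$ equals $2$ on $\Lambda^2_7=\{\imath_v\varphi\}$ and $-1$ on its
orthogonal complement $\Lambda^2_{14}=\ker L$. The bundle $\Lambda^3_1$ is spanned by
$\varphi$, and $\Lambda^3_{27}=\{\alpha\mid\alpha\wedge\varphi=0,\ \alpha\wedge\Psi=0\}$. For
vectors $v$ and $1$-forms $\theta$,
\begin{equation}\label{eq:G2id}
\Psi\wedge\imath_v\varphi=3*v^\flat,\qquad *(\theta\wedge\varphi)\wedge\varphi=-4*\theta .
\end{equation}

For $\Sp$, we have $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$, where $J$ equals $3$ on the
first summand and $-1$ on the second, and
$\Lambda^3_{48}=\{\alpha\mid\alpha\wedge\Phi=0\}$.

\begin{lemma}\label{lem:alg}
The identities (\ref{eq:norms}) and the quadratic relations for $J$ hold as listed in Section
\ref{sec:main}.
\end{lemma}

\begin{proof}
The quadratic relations follow from the eigenvalues of $J$. The number $a_0=|\Psi|^2$ counts
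the monomials of $\Psi$. By transitivity, $a_1=|e^1\wedge\Psi|^2$, which counts those without
the index $1$. For $G_2$, let $\beta_7=\imath_v\varphi$ be the component of $\beta$ in
$\Lambda^2_7$. Then $|\beta_7|^2=3|v|^2$, so (\ref{eq:G2id}) gives
$|L\beta|^2=3|\beta_7|^2=\la(1+J)\beta,\beta\ra$. For $\Sp$ we have
$|L\beta|^2=|J\beta|^2=\la(3+2J)\beta,\beta\ra$.
\end{proof}

\end{document}
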